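\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\dom}{\mathit{dom}}
\newcommand{\idle}{\mathit{idle}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Ssys}{\Sigma^{\mathit{sys}}}
\newcommand{\Senv}{\Sigma^{\mathit{env}}}
\newcommand{\red}[1]{#1^{\triangledown}}
\newcommand{\act}[1]{\xrightarrow{#1}}

\title{A short proof that distributed control is decidable\\
for acyclic architectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Muscholl and Walukiewicz proved that the control problem for Zielonka
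  automata with local $\omega$-regular specifications is decidable when
  the communication graph is acyclic, and that controllers can be
  constructed. We give a short proof of their theorem. The control
  problem is turned into a game with one Muller condition for the whole
  system. In such a game a leaf process can be replaced by a finite
  contract held by its parent. The only outside results used are
  McNaughton's determinization theorem and the B\"uchi--Landweber
  theorem.
\end{abstract}

\section{Introduction}

In distributed control one has to restrict a system of concurrent
processes so that it meets a specification, while each process acts only
on what it knows. We consider the version of the Ramadge--Wonham
problem~\cite{RW89} in which the plant and the controller are Zielonka
automata~\cite{Zie87}. Processes synchronize by rendez-vous, and at a
rendez-vous their controllers may tell each other everything they
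remember. This problem is undecidable in general~\cite{Gim22}. Muscholl
and Walukiewicz~\cite{MW14} showed that it is decidable when the
communication graph is acyclic and every process has its own
$\omega$-regular specification.

Their proof removes a leaf $r$ of the graph and lets the parent $q$
simulate it move by move. The two processes may run forever without
communicating, so a preliminary reduction bounds the number of moves of
$r$ between communications. That reduction rests on a lemma about
memoryless controllers, proved with signatures for parity games. The
simulation then has to schedule the choices of $q$ and $r$ carefully,
and its correctness proof reorders runs and transfers their maximality
in both directions.

We also remove leaves, but need none of these steps. The point is to do
the induction on a more general problem, in which a single Muller
condition judges all processes together. Termination and maximality of
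runs are written into this condition once, before the induction starts.
The parent then has no reason to simulate the leaf. It only holds a
\emph{contract}, which lists the possible effects of the finite and of
the infinite local runs of the leaf. The finite effects are used at the
next communication. If there is no next communication, the leaf is
independent of everything else, and the new winning condition simply
quantifies over the infinite effects. Each direction of the reduction is
a direct translation of runs.

Several ingredients come from earlier work. Leaf elimination is due to
Genest, Gimbert, Muscholl and Walukiewicz~\cite{GGMW13}, who treated
local reachability. Their \emph{admissible plans}, chosen by the parent
and resolved by the environment at a communication, are the model for
the finite half of our contracts. Summarizing a finite part of a play by
its last state and the priorities seen is familiar from pushdown
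games~\cite{Wal01}, and $r$ records such information in~\cite{MW14}. Our
strategies are a variant of the covering controllers of~\cite{MW14}.
Games in which the environment picks actions and the processes resolve
nondeterminism were studied by Adsul and Jain~\cite{AJ24}, who also
encode control by storing the allowed actions in the states. What we add
is the passage to a global condition, and the treatment of infinite
local runs and of maximality that it makes possible.

Lehaut, Muscholl and Piterman~\cite{LMP26} recently generalized the
construction of~\cite{MW14} to tree-like architectures, where an action
may involve any connected set of processes in a tree. Our argument works
for these architectures as it stands. Other decidable cases are
series-parallel alphabets~\cite{GLZ04} and connectedly communicating
processes~\cite{MTY05}. Gimbert~\cite{Gim17} gave a common proof for
these two classes and for trees, in the case of termination objectives.

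\emph{Overview.} Section~\ref{sec:defs} recalls the control problem.
Section~\ref{sec:games} turns it into a game, and
Section~\ref{sec:contracts} introduces contracts. The elimination of a
leaf is defined in Section~\ref{sec:reduced} and proved correct in
Sections~\ref{sec:C} and~\ref{sec:D}.

\section{Zielonka automata and their control}\label{sec:defs}

The definitions in this section are those of~\cite{MW14}.

Let $\PP$ be a finite nonempty set of \emph{processes}. A
\emph{distributed alphabet} is a finite set $\Sigma$ of \emph{actions},
where each action $a$ has a nonempty set $\dom(a)\subseteq\PP$ of
participants. The action is \emph{local} to $p$ if $\dom(a)=\{p\}$.
Given sets $S_p$ for $p\in\PP$, we write $S_Q$ for $\prod_{p\in Q}S_p$.

A \emph{Zielonka automaton} $\Aa$ has a finite set $S_p$ of states for
each process, an initial global state $s_{in}\in S_\PP$, and a partial
function $\delta_a\colon S_{\dom(a)}\to S_{\dom(a)}$ for each action.
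Its \emph{transitions} are the triples $u\act{a}\delta_a(u)$. An action
$a$ is \emph{enabled} in a global state if $\delta_a$ is defined on the
states of its participants, and executing it changes only these states.
A \emph{run} is a finite or infinite sequence of transitions executed
from $s_{in}$. A global state is \emph{reachable} if a finite run ends
in it. The \emph{moves} of a process are the transitions in which it
takes part. A process \emph{stops} in a run if it has finitely many
moves there; it then has a \emph{last state}.

\begin{definition}[Maximal run]
  A run is \emph{maximal} if there is no action whose participants all
  stop and which is enabled in their last states.
\end{definition}

Equivalently, no action can be inserted into the run at a point after
which its participants do not move.

A \emph{plant} is a Zielonka automaton $\Aa$ equipped, for each process
$p$, with a set $T_p\subseteq S_p$ of terminal states and an
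$\omega$-regular set
$\Omega_p\subseteq(S_p\times\Sigma\times S_p)^\omega$. A run is
\emph{correct} if every process $p$ either stops with its last state in
$T_p$, or has an infinite sequence of moves whose projection on $p$ lies
in $\Omega_p$.

The alphabet is partitioned into \emph{controllable} actions $\Ssys$ and
\emph{uncontrollable} actions $\Senv$. As in~\cite{MW14}, controllable
actions are local, while uncontrollable ones may be shared. We write
$\Ssys_p$ for the controllable actions of $p$; this set may be empty.

\begin{definition}[Control problem]
  A \emph{controller} is a Zielonka automaton $\Cc$, over the alphabet
  of the plant, whose transition function is total for every
  uncontrollable action. The product $\Aa\times\Cc$ has $p$-states
  $S_p\times C_p$ and executes an action when both factors do. The
  controller is \emph{correct} if every maximal run of $\Aa\times\Cc$
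  projects to a correct run of $\Aa$. The \emph{control problem} asks
  whether a given plant has a correct controller.
\end{definition}

\section{Deciding control on acyclic architectures}\label{sec:main}

An alphabet has an \emph{acyclic architecture} if every action has at
most two participants, and the graph that joins two processes when they
share an action has no cycle.

\begin{theorem}[Muscholl and Walukiewicz~\cite{MW14}]\label{thm:main}
  There is an algorithm that, given a plant with an acyclic
  architecture, decides whether it has a correct controller and
  constructs one if it does.
\end{theorem}

We use only the following consequence of acyclicity. Call an alphabet
\emph{tree-like} if there is a tree with node set $\PP$ in which every
set $\dom(a)$ is connected. An acyclic architecture is tree-like, since
a forest can be completed to a tree.

The proof relies on two classical results.
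\begin{itemize}
\item \emph{McNaughton}~\cite{McN66}. For every $\omega$-regular
  language one can construct a complete deterministic Muller automaton
  that recognizes it.
\item \emph{B\"uchi and Landweber}~\cite{BL69}. In a two-player game on
  a finite graph with an $\omega$-regular winning condition, one can
  decide whether a given player wins from a given position, and if so
  compute a finite-memory winning strategy.
\end{itemize}

\subsection{Games}\label{sec:games}

A game is played on a nondeterministic Zielonka automaton. The
environment picks an enabled action, and its participants pick the
transition. No action can be blocked.

\begin{definition}[Game]
  A \emph{game} $\Gg$ over a distributed alphabet consists of finite
  sets $S_p$ of states, a set $I\subseteq S_\PP$ of initial states, a
  set of transitions $u\act{a}u'$ with $u,u'\in S_{\dom(a)}$, a finite
  set $\Gamma$ of \emph{colours}, and a \emph{winning condition}
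  $W\subseteq 2^\Gamma$. Every transition $t$ carries a set
  $\gamma(t)\subseteq\Gamma$ of colours. An action is \emph{enabled} in
  a global state if it has a transition from the states of its
  participants.
\end{definition}

\begin{definition}[Strategy]
  A \emph{strategy} for $\Gg$ is a Zielonka automaton $\Cc$ over the
  same alphabet, with maps $\pi\colon C_p\to S_p$ (applied componentwise
  to tuples), such that:
  \begin{enumerate}
  \item[(S1)] $\pi$ maps the initial state of $\Cc$ into $I$, and every
    transition of $\Cc$ to a transition of $\Gg$ on the same action;
  \item[(S2)] if $c$ is reachable in $\Cc$, then every action enabled in
    $\pi(c)$ is enabled in $c$.
  \end{enumerate}
  A transition of $\Cc$ carries the colours of its image under $\pi$.
  The \emph{limit} $\lim(\rho)$ of a run $\rho$ is the set of colours
  carried by infinitely many of its transitions. A run is \emph{live} if
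  no process stops. The strategy is \emph{winning} if $\lim(\rho)\in W$
  for every live run $\rho$.
\end{definition}

Theorem~\ref{thm:main} follows at once from the next two statements.

\begin{theorem}\label{thm:games}
  There is an algorithm that, given a game over a tree-like alphabet,
  decides whether it has a winning strategy and constructs one if it
  does.
\end{theorem}

\begin{lemma}\label{lem:game}
  From a plant $\Aa$ one can compute a game $\Gg$ that has a winning
  strategy iff $\Aa$ has a correct controller. The controller can be
  computed from the strategy. The alphabet of $\Gg$ is that of $\Aa$
  with one more local action $\idle_p$ for each process $p$.
\end{lemma}

\begin{proof}
  Let each process $p$ run a complete deterministic Muller automaton for
  $\Omega_p$. This does not change the set of correct controllers. So we
  may assume that an infinite sequence of moves of $p$ is correct iff
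  the set of states it enters infinitely often lies in a given family
  $M_p$ of nonempty subsets of $S_p$. We take the state sets $S_p$ of
  $\Aa$ to be pairwise disjoint.

  The $p$-states of $\Gg$ are the pairs $(s,X)$ with $s\in S_p$ and
  $X\subseteq\Ssys_p$; the set $X$ lists the actions that $p$ currently
  allows. A global state is initial if its first components form
  $s_{in}$. There are two kinds of transitions.
  \begin{itemize}
  \item A transition $(s_p)_{p\in\dom(a)}\act{a}(s'_p)_{p\in\dom(a)}$ of
    $\Aa$ gives the transitions
    \[
      (s_p,X_p)_{p\in\dom(a)}\act{a}(s'_p,X'_p)_{p\in\dom(a)} .
    \]
    The sets $X_p,X'_p$ are arbitrary, except that a controllable $a$
    must belong to $X_p$. The colours are the states $s'_p$ for
    $p\in\dom(a)$.
  \item Every $p$-state $(s,X)$ has an $\idle_p$-loop, whose only colour
    is the pair $(s,X)$.
  \end{itemize}
  Given a set $R$ of colours, say that $p$ \emph{rests at} a $p$-state
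  $(s,X)$ if $R\cap S_p=\emptyset$ and $(s,X)\in R$. We put $R$ in $W$
  if at least one of the following holds:
  \begin{enumerate}
  \item[(W1)] for every $p$, either $R\cap S_p\in M_p$, or $p$ rests at
    some $(s,X)$ with $s\in T_p$;
  \item[(W2)] some $a\in\Sigma$ is enabled in a tuple of states at which
    its participants rest.
  \end{enumerate}
  Suppose that $R$ is the limit of a live run of a strategy. Apply $\pi$
  to this run, delete the idle transitions and drop the sets $X$; the
  result is a run $\sigma$ of $\Aa$. If $p$ does not stop in $\sigma$,
  then $R\cap S_p$ is the set of states it enters infinitely often. If
  $p$ stops in $\sigma$, then it rests at exactly one state, the one in
  which it idles forever. Hence (W1) says that $\sigma$ is correct.

  Let $\Cc$ be a correct controller. Add idle loops to all states of
  $\Aa\times\Cc$ and put $\pi(s,c)=(s,X)$, where $X$ is the set of
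  controllable actions enabled in $c$. Since $\Cc$ is total on
  uncontrollable actions and the other actions are local, a state and
  its image enable the same actions, and we obtain a strategy. Deleting
  the idle transitions from one of its live runs leaves a run of
  $\Aa\times\Cc$. If that run is maximal then (W1) holds, and otherwise
  (W2) holds. So the strategy is winning.

  Conversely, let $\Dd$ be a winning strategy. Form a controller $\Cc$
  by removing the idle transitions from $\Dd$ and adding a loop wherever
  an uncontrollable action is undefined. By induction on their length,
  the runs of $\Aa\times\Cc$ are the idle-free runs of $\Dd$, with the
  state of $\Aa$ read off from $\pi$. Indeed, $\Aa$ can follow every
  non-idle transition of $\Dd$ by (S1). An added loop is never used,
  because an uncontrollable action enabled in $\Aa$ is enabled in $\Gg$,
  hence in $\Dd$ by (S2).

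  Take a maximal run $\rho$ of $\Aa\times\Cc$ and view it in $\Dd$. For
  each process $p$ that stops, interleave infinitely many $\idle_p$
  after its last move; (S2) allows this, and the other transitions are
  not affected. The resulting run is live, so its limit satisfies (W1)
  or (W2). Idle transitions are loops in $\Gg$. So an action witnessing
  (W2) would, by (S2), be enabled in the last states of its participants
  in $\rho$, against maximality. Thus (W1) holds and $\rho$ is correct.
\end{proof}

\begin{remark}
  In~\cite{GGMW13} controllable actions may be shared, and such an
  action is possible when each participant allows it. The same proof
  covers this convention: require $a\in X_p$ for all $p\in\dom(a)$, and
  add loops also for missing actions that all participants allow.
\end{remark}

Controllability, termination and maximality play no further role. It
remains to prove Theorem~\ref{thm:games}.

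\subsection{Contracts}\label{sec:contracts}

Fix a game $\Gg$ and a process $r$. A \emph{local strategy from}
$s\in S_r$ is a strategy for the one-process game obtained by keeping
only $r$ and its local actions, with $s$ as the initial state. The
\emph{profile} of a finite run of a local strategy is the pair $(V,s')$,
where $V$ is the set of all colours carried by its transitions and $s'$
is the image of its last state.

\begin{definition}[Contract]
  Let $\kappa=(s,F,L)$ with $s\in S_r$, $F\subseteq 2^\Gamma\times S_r$
  and $L\subseteq 2^\Gamma$. A local strategy from $s$ \emph{honours}
  $\kappa$ if all its finite runs have their profile in $F$ and all its
  infinite runs have their limit in $L$. If there is such a strategy,
  $\kappa$ is a \emph{contract starting at $s$}.
\end{definition}

There are finitely many contracts. At least one starts at each state
$s$: take $F$ and $L$ as large as possible, and resolve the
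nondeterminism in any way.

\begin{lemma}\label{lem:contract}
  It is decidable whether a triple $\kappa=(s,F,L)$ is a contract. If it
  is, one can compute a local strategy $\Kk_\kappa$ that honours it and
  in which the last state of a finite run determines its profile.
\end{lemma}

\begin{proof}
  Consider the following two-player game on $2^\Gamma\times S_r$,
  started at $(\emptyset,s)$. In position $(V,s')$ the environment names
  a local action $a$ of $r$ enabled in $s'$; the play ends if there is
  none. The system answers with a transition $t=(s'\act{a}s'')$, and the
  play continues from $(V\cup\gamma(t),s'')$. The system wins if all
  positions visited are in $F$ and, in case the play is infinite, the
  set of colours carried by infinitely many of its answers is in $L$.
  Once dead ends are given a dummy loop, this condition is
  $\omega$-regular, so the B\"uchi--Landweber theorem applies.

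  A local strategy that honours $\kappa$ wins this game. Conversely, a
  finite-memory winning strategy, with the current position added to its
  memory, is a local strategy that honours $\kappa$. The position it
  stores is the profile of the run so far.
\end{proof}

\subsection{The reduced game $\red\Gg$}\label{sec:reduced}

Suppose that $\Gg$ has a tree-like alphabet with at least two processes.
Let $r$ be a leaf of the tree and $q$ its neighbour. An action that
involves $r$ is either local to $r$ or also involves $q$; in the second
case we call it a \emph{communication}. Actions that do not involve $r$
are called \emph{old}.

We define a game $\red\Gg$ with processes $\PP\setminus\{r\}$. Its
$q$-states are the pairs $(s_q,\kappa)$, where $s_q\in S_q$ and $\kappa$
is a contract of $r$. The other processes keep their states. A tuple of
states that includes a $q$-state is written $(u,\kappa)$, with $u$ a
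tuple of states of $\Gg$. The global state $(u,\kappa)$ is initial if
$\kappa$ starts at a state $s$ with $(u,s)\in I$.

The actions of $\red\Gg$ are the old actions and the pairs $(b,e)$,
where $b$ is a communication and $e\in 2^\Gamma\times S_r$. The
participants of $(b,e)$ are $\dom(b)\setminus\{r\}$. The colours are
those of $\Gamma$, a new colour $\sharp$, and a new colour $[V]$ for
each $V\subseteq\Gamma$. There are three types of transitions, in which
$\kappa=(s,F,L)$ ranges over all contracts.
\begin{enumerate}
\item A transition of $\Gg$ that involves neither $q$ nor $r$ is kept,
  with its colours.
\item A transition $t=(u\act{a}u')$ of $\Gg$ that involves $q$ but not
  $r$ gives
  \[
    (u,\kappa)\act{a}(u',\kappa)
    \qquad\text{with colours }\ \gamma(t)\cup\{[V] : V\in L\}.
  \]
\item Let $t=\bigl((u,s')\act{b}(u',s'')\bigr)$ be a transition of $\Gg$
  on a communication, where $s',s''$ are the states of $r$. For every
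  $e=(V,s')\in F$ and every contract $\kappa'$ starting at $s''$, it
  gives
  \[
    (u,\kappa)\act{(b,e)}(u',\kappa')
    \qquad\text{with colours }\ V\cup\gamma(t)\cup\{\sharp\}.
  \]
\end{enumerate}
So at a communication the environment says what $r$ has done since the
previous one, within the terms of the contract, and the system picks the
next contract. A set $R$ of colours belongs to the winning condition
$\red W$ if
\begin{itemize}
\item $\sharp\in R$ and $R\cap\Gamma\in W$, or
\item $\sharp\notin R$ and $(R\cap\Gamma)\cup V\in W$ for all $V$ with
  $[V]\in R$.
\end{itemize}

\begin{lemma}\label{lem:limit}
  Let $\red\rho$ be a live run of a strategy for $\red\Gg$, and let
  $R_0=\lim(\red\rho)\cap\Gamma$.
  \begin{enumerate}
  \item[(a)] If $\red\rho$ has infinitely many transitions of type~3,
    then $\lim(\red\rho)\in\red W$ iff $R_0\in W$.
  \item[(b)] Otherwise $q$ eventually keeps one contract $(s,F,L)$, the
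    \emph{last contract}, and $\lim(\red\rho)\in\red W$ iff
    $R_0\cup V\in W$ for all $V\in L$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Only transitions of type~3 carry $\sharp$ or change the contract. In
  case~(b), process $q$ makes infinitely many moves of type~2, so the
  limit is $R_0\cup\{[V]:V\in L\}$.
\end{proof}

\begin{theorem}\label{thm:reduction}
  The game $\Gg$ has a winning strategy iff $\red\Gg$ has one. A winning
  strategy for $\Gg$ can be computed from one for $\red\Gg$.
\end{theorem}

Before proving this, we use it to finish the argument.

\begin{proof}[Proof of Theorem~\ref{thm:games}]
  We use induction on the number of processes. If $r$ is the only
  process, the winning strategies are the local strategies that honour
  $(s,2^\Gamma\times S_r,W)$ for some $s\in I$, and
  Lemma~\ref{lem:contract} applies. Otherwise we compute $\red\Gg$,
  using Lemma~\ref{lem:contract} to list the contracts. Its alphabet is
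  tree-like for the tree with the leaf $r$ removed. We conclude by the
  induction hypothesis and Theorem~\ref{thm:reduction}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:reduction}: reading contracts off
  a strategy}\label{sec:C}

Let $\Cc$ be a winning strategy for $\Gg$. We may assume that each of
its local states occurs in a reachable global state, since deleting the
others changes no run. Then, for every $c\in C_r$, the local transitions
of $r$ with initial state $c$ form a local strategy from $\pi(c)$. Let
$F(c)$ be the set of profiles of its finite runs, and $L(c)$ the set of
limits of its infinite runs. Thus $\kappa(c)=(\pi(c),F(c),L(c))$ is a
contract. For each $e\in F(c)$, fix a word $x(c,e)$ of local actions
that labels a run from $c$ with profile $e$.

We build $\red\Cc$ by letting $q$ store the state of $r$. Its $q$-states
are the pairs $(c_q,c)\in C_q\times C_r$, with image
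$(\pi(c_q),\kappa(c))$. The other processes keep their states and
images. So $\red\Cc$ has the same global states as $\Cc$, and we give it
the same initial state. Old actions act as in $\Cc$. When $q$ stores
$c$, the action $(b,e)$ has the effect that the word $x(c,e)\,b$ has in
$\Cc$. It is undefined if $e\notin F(c)$ or if this word cannot be
executed. The word involves only processes of $\dom(b)$, so $\red\Cc$ is
a Zielonka automaton. It satisfies (S1) by the definition of $\red\Gg$.

Replacing each $(b,e)$ by its word $x(c,e)\,b$ turns a run $\red\rho$ of
$\red\Cc$ into a run $\rho$ of $\Cc$. Every transition becomes a finite
block with the same effect on the global state and the same colours from
$\Gamma$. Hence the reachable states of $\red\Cc$ are reachable in
$\Cc$, and
\[
  \lim(\rho)=\lim(\red\rho)\cap\Gamma .
\]

We check (S2). For old actions it is inherited from $\Cc$. Suppose that
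$(b,e)$, with $e=(V,s')$, is enabled in the image of a reachable state
in which $q$ stores $c$. Then $e\in F(c)$, and in $\Cc$ the word
$x(c,e)$ takes $r$ to a state with image $s'$. At that point $b$ is
enabled in $\Gg$, hence in $\Cc$ by (S2). So $(b,e)$ is enabled in
$\red\Cc$.

To see that $\red\Cc$ is winning, let $\red\rho$ be live and put
$R_0=\lim(\rho)$. If $\red\rho$ has infinitely many transitions of
type~3, then $\rho$ is live, so $R_0\in W$ and Lemma~\ref{lem:limit}(a)
applies. Otherwise $r$ is the only process that stops in $\rho$. If $c$
is its last state, the last contract is $\kappa(c)$. Let $V\in L(c)$,
and take an infinite local run from $c$ with limit $V$. Interleave it
with the part of $\rho$ after the last move of $r$. This gives a live
run of $\Cc$ with limit $R_0\cup V$, so $R_0\cup V\in W$. By
Lemma~\ref{lem:limit}(b), $\lim(\red\rho)\in\red W$.

\subsection{Proof of Theorem~\ref{thm:reduction}: honouring the
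  contracts}\label{sec:D}

Let $\red\Dd$ be a winning strategy for $\red\Gg$. For a $q$-state $d$
of $\red\Dd$, let $\kappa(d)$ be the contract in its image. For a state
$k$ of a local strategy $\Kk_\kappa$ from Lemma~\ref{lem:contract}, let
$e(k)$ be the profile of the runs that end in $k$; unreachable states
are discarded.

In the strategy $\Dd$, the processes other than $r$ have the states and
images of $\red\Dd$, with the contract dropped from the images. The set
of $r$-states is the disjoint union of the state sets of all
$\Kk_\kappa$, with their images. Initially the processes other than $r$
are as in $\red\Dd$, and $r$ is at the start of $\Kk_{\kappa(d)}$, where
$d$ is the initial state of $q$. The transitions are as follows.
\begin{itemize}
\item Old actions act as in $\red\Dd$.
\item Local actions of $r$ act as in the automata $\Kk_\kappa$.
\item On a communication $b$ with $r$ in state $k$, the other
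  participants take the transition of $\red\Dd$ on $(b,e(k))$, if there
  is one. If this brings $q$ to $d'$, then $r$ goes to the start of
  $\Kk_{\kappa(d')}$.
\end{itemize}
This automaton is computable, and it satisfies (S1). For a
communication, the transition of $\red\Dd$ has an image of type~3, and
the transition $t$ in the definition of that type is the required image
in $\Gg$.

Given a run $\rho$ of $\Dd$, delete the local moves of $r$ and replace
each communication by the transition of $\red\Dd$ that defines it. The
result is a run $\red\rho$ of $\red\Dd$, in which the processes other
than $r$ go through the same states. Since old actions do not change the
contract, we have:
\begin{quote}
  $(*)$ Whenever $q$ is in state $d$, the moves of $r$ since the last
  communication (or since the start, if there was none) form a run of
  $\Kk_{\kappa(d)}$.
\end{quote}

We check (S2) in a reachable state, with $q$ in $d$ and $r$ in $k$. For
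old actions it is inherited from $\red\Dd$, and for local actions of $r$
from $\Kk_{\kappa(d)}$. Suppose that a communication $b$ is enabled in
the image of this state, and let $\kappa(d)=(s,F,L)$. By $(*)$ we have
$e(k)\in F$. As some contract starts at every state of $r$, the action
$(b,e(k))$ is enabled in $\red\Gg$, hence in $\red\Dd$ by (S2). So $b$
is enabled in $\Dd$.

To see that $\Dd$ is winning, let $\rho$ be live. Then $\red\rho$ is
live, so its limit is in $\red W$. Put $R_0=\lim(\red\rho)\cap\Gamma$.
By $(*)$, the colours from $\Gamma$ on a type~3 transition of $\red\rho$
are those of the communication it replaces, together with those of the
local moves of $r$ since the previous communication. If there are
infinitely many communications, every local move of $r$ is accounted for
in this way, so $\lim(\rho)=R_0$. This set is in $W$ by
Lemma~\ref{lem:limit}(a). Otherwise the moves of $r$ after the last
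communication form an infinite run of $\Kk_\kappa$, where
$\kappa=(s,F,L)$ is the last contract. The limit $V$ of that run lies in
$L$, and $\lim(\rho)=R_0\cup V$. This set is in $W$ by
Lemma~\ref{lem:limit}(b).

This completes the proof of Theorem~\ref{thm:reduction}, and with it the
proofs of Theorems~\ref{thm:games} and~\ref{thm:main}.\qed

\begin{remark}[Complexity]
  Theorem~\ref{thm:main} says nothing about running time, and the
  colours above were chosen for ease of reading. A more economical
  choice gives the bound stated in~\cite{MW14}: $n$-fold exponential
  time for a tree of depth $n\ge1$.

  Let the sets $\Omega_p$ be given by deterministic parity automata. In
  Lemma~\ref{lem:game}, use only sets $X$ with at most one element. This
  suffices, because keeping just one of the controllable transitions
  from each local state of $\Aa\times\Cc$ creates no new maximal run.
  Let a move of $p$ into a state of priority $i$ carry the colours
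  $(p,0),\dots,(p,i)$, and let the idle loop on a $p$-state of the game
  carry all the \emph{other} $p$-states. The limit still determines
  which processes stop, where they rest, and whether the others are
  correct.

  Every colour now belongs to a process, and a transition carries only
  colours of its participants. Let $U_p$ be the family of all unions of
  the sets obtained by restricting some $\gamma(t)$ to the colours of
  $p$. Initially $U_p$ has polynomial size. When $r$ is eliminated, only
  sets $V\in U_r$ are needed in profiles and contracts. Assign the
  colours of $r$ and the new colours to $q$. Then $|S_q|$ and $|U_q|$
  grow by a factor $2^{\poly(|S_r|,|U_r|)}$, and at most $|U_r|+1$
  colours are created. So a process of height $h\ge1$ whose descendants
  have been eliminated has $h$-fold exponentially many states and
  unions, but only $(h-1)$-fold exponentially many colours. The bound
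  follows, since a two-player Muller game of size $N\ge2$ with $m$
  colours can be solved in time $N^{\poly(m)}$~\cite{GTW02}.
\end{remark}

\section{Conclusion}

We have proved the theorem of Muscholl and Walukiewicz by one
translation into games and one elimination step. The step is simple
because it need not keep the specification local: what a leaf does after
its last communication becomes a universal quantifier in the winning
condition.

The proof gives somewhat more than Theorem~\ref{thm:main}. It applies to
all tree-like alphabets, the architectures treated in~\cite{LMP26}. It
also applies to any Boolean combination of local specifications, such as
``if $p$ is correct then so is $q$'', since only condition (W1) has to
be changed.

\begin{thebibliography}{99}

\bibitem{AJ24}
B.~Adsul and N.~Jain.
Non-deterministic asynchronous automata games and their undecidability.
arXiv:2410.04420, 2024.

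\bibitem{BL69}
J.~R. B\"uchi and L.~H. Landweber.
Solving sequential conditions by finite-state strategies.
\emph{Trans. Amer. Math. Soc.}, 138:295--311, 1969.

\bibitem{GLZ04}
P.~Gastin, B.~Lerman, and M.~Zeitoun.
Distributed games with causal memory are decidable for series-parallel
systems.
In \emph{FSTTCS 2004}, LNCS 3328, 2004.

\bibitem{GGMW13}
B.~Genest, H.~Gimbert, A.~Muscholl, and I.~Walukiewicz.
Asynchronous games over tree architectures.
In \emph{ICALP 2013}, LNCS 7966, pages 275--286, 2013. arXiv:1204.0077.

\bibitem{Gim17}
H.~Gimbert.
On the control of asynchronous automata.
In \emph{FSTTCS 2017}, LIPIcs, pages 30:1--30:15. arXiv:1601.05176.

\bibitem{Gim22}
H.~Gimbert.
Distributed asynchronous games with causal memory are undecidable.
\emph{Logical Methods in Computer Science}, 18(3), 2022.

\bibitem{GTW02}
E.~Gr\"adel, W.~Thomas, and T.~Wilke, editors.
\emph{Automata, Logics, and Infinite Games}. LNCS 2500, 2002.

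\bibitem{LMP26}
M.~Lehaut, A.~Muscholl, and N.~Piterman.
From trees to tree-like: distribution and synthesis for asynchronous
automata.
arXiv:2601.14078, 2026.

\bibitem{MTY05}
P.~Madhusudan, P.~S. Thiagarajan, and S.~Yang.
The MSO theory of connectedly communicating processes.
In \emph{FSTTCS 2005}, LNCS 3821, 2005.

\bibitem{McN66}
R.~McNaughton.
Testing and generating infinite sequences by a finite automaton.
\emph{Information and Control}, 9(5):521--530, 1966.

\bibitem{MW14}
A.~Muscholl and I.~Walukiewicz.
Distributed synthesis for acyclic architectures.
In \emph{FSTTCS 2014}, LIPIcs 29, pages 639--651, 2014. arXiv:1402.3314.

\bibitem{RW89}
P.~J.~G. Ramadge and W.~M. Wonham.
The control of discrete event systems.
\emph{Proceedings of the IEEE}, 77:81--98, 1989.

\bibitem{Wal01}
I.~Walukiewicz.
Pushdown processes: games and model-checking.
\emph{Information and Computation}, 164(2):234--263, 2001.

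\bibitem{Zie87}
W.~Zielonka.
Notes on finite asynchronous automata.
\emph{RAIRO Theoretical Informatics and Applications}, 21(2):99--135,
1987.

\end{thebibliography}

\end{document}
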